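\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\title{\bf Blow-up for the Navier--Stokes equations on every compact Riemannian manifold from one Euclidean profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\PP{\mathbf{P}}
\def\X{\mathcal{X}}
\def\F{\mathcal{F}}
\def\RR{\mathcal{R}}
\def\TT{\mathcal{T}}
\def\div{\textup{div}}
\def\d{\textup{d}}
\def\Ric{{\rm Ric}}
\def\<{\langle}
\def\>{\rangle}
\let\wto=\rightharpoonup

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
We prove that one backward discretely self-similar solution of the Navier--Stokes equations in $\R^3$, obeying the Type I bound, produces finite-time blow-up for the unforced equations on every compact Riemannian manifold of every dimension $n\geq3$. The result covers the de Rham--Hodge, covariant and deformation Laplacians. The singularity is an isolated point, which can be prescribed, and the smooth data which blow up are dense in the energy space. We assume no symmetry of the manifold and no stability or nondegeneracy of the Euclidean solution. Its existence is the only hypothesis; a solution of this kind has recently been announced by Alp\"oge and Buckmaster.
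\end{abstract}

\section{Introduction}

Let $(M,g)$ be a compact connected Riemannian manifold without boundary, of dimension $n\geq3$. With the viscosity normalized to one, the unforced Navier--Stokes equations on $M$ are
\begin{equation}\label{NS}
\begin{cases}
\partial_tu+\nabla_uu+\square u+\nabla p=Ru,\\
\div(u)=0,\quad u|_{t=0}=u_0.
\end{cases}
\end{equation}
Here $\square$ is the de Rham--Hodge Laplacian and $R$ is a smooth field of endomorphisms of $TM$. Since $-\square=\Delta-\Ric$, the choices $R=0$, $R=\Ric$ and $R=2\Ric$ give the three viscosity operators in use, the last being that of Ebin and Marsden \cite{EM}; see \cite{CCD} for a comparison. Smooth data give a unique smooth solution for a short time. Constantin and Iyer \cite{CI} represented this solution by a stochastic flow in the flat case, and Fang and Luo \cite{FL} did so on a class of manifolds when $R=0$. These representations last as long as the solution is regular. The question behind them is whether regularity can be lost, and whether the answer depends on the geometry.

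In $\R^3$, Leray \cite{Leray} proposed to look for self-similar singularities. Exactly self-similar ones were excluded in \cite{NRS,Tsai}, which left the discretely self-similar ones; see \cite{CW}, and \cite{KNSS,AlB} for the link between Type I singularities and ancient solutions. In September 2026, OpenAI announced blow-up in $\R^3$ under a smooth force; Lei and Ren give a simplified proof in \cite{LR1} and treat Gevrey forces in \cite{LR2}. Both papers report that Alp\"oge and Buckmaster \cite{AB} have announced unforced Type I blow-up in three dimensions, through a backward discretely self-similar profile. We shall use the following notion.

\begin{definition}\label{def}
A \emph{profile} is a nonzero smooth solution $U$ of the unforced Navier--Stokes equations on $\R^3\times(-\infty,0)$ such that, for some $\kappa\in(0,1)$, $Q\in{\rm O}(3)$ and $C>0$,
\begin{equation}\label{DSS}
U(x,t)=\kappa\,Q^{-1}U(\kappa Qx,\kappa^2t),\qquad |U(x,t)|\leq\frac{C}{|x|+\sqrt{-t}}.
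\end{equation}
\end{definition}

When $Q=I$, the bound in \eqref{DSS} is automatic if $U\in C((-\infty,0);L^a(\R^3))$ for some $3\leq a<\infty$; see \cite{CW}. Our aim is to show that a single profile settles the regularity problem in all compact geometries and all dimensions at once.

\begin{theorem}\label{main}
Suppose that a profile $U$ exists. Let $(M,g)$ and $R$ be as above, let $o\in M$, let $w$ be a smooth divergence-free vector field and let $\varepsilon>0$. Then there are $T\in(0,\varepsilon)$ and a smooth divergence-free $u_0$ with $\|u_0-w\|_{L^2}<\varepsilon$ such that the solution of \eqref{NS} is smooth on $M\times[0,T)$ and has the following properties.
\begin{itemize}
\item[\rm(i)] There are $c,C>0$ such that $c\leq\sqrt{T-t}\,\|u(t)\|_{L^\infty}\leq C$ for $0\leq t<T$.
\item[\rm(ii)] Outside any neighbourhood of $o$, the solution is bounded up to time $T$.
\item[\rm(iii)] In normal coordinates $(x,z)\in\R^3\times\R^{n-3}$ at $o$, with a cut-off function $\chi$ equal to $1$ near $o$,
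\[
\big\|u(t)-\chi\cdot\big(U(x,t-T-|z|^4),\,0\big)\big\|_{L^\infty(M)}\leq C(T-t)^{-5/12}.
\]
\end{itemize}
\end{theorem}

The theorem is an implication, and we do not construct a profile. We know \cite{AB} only through \cite{LR1,LR2}; according to \cite{LR2}, the version of 20 November 2026 states that the numerical certificate is still to be released. If the announced solution is confirmed and satisfies \eqref{DSS}, then global regularity fails on every compact Riemannian manifold of dimension at least three, for each of the three viscosity operators. Independently of \cite{AB}, the theorem says that global regularity on a single such manifold, even just for the smooth data in one ball of $L^2$, would exclude all profiles. No proof below relies on \cite{AB}.

For $n=3$, curvature is a subcritical perturbation and the profile has finitely many unstable directions. The main difficulty arises when $n\geq4$. A general manifold has no symmetry that reduces \eqref{NS} to three dimensions. The cylindrical solution $(U(x,t),0)$ is singular for every $z$, and each unstable mode of $U$ can be modulated in $z$, so that there are infinitely many unstable directions. We postpone the singular time of the slice $z$ by $|z|^4$. The singular region then has width $\sqrt{T-t}$ in $x$ and $(T-t)^{1/4}$ in $z$, so the slices decouple asymptotically. Moreover, each derivative in $z$ gains a fixed amount of damping. In a norm with enough such derivatives, only finitely many unstable directions survive, and they can be removed by the choice of $u_0$.

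Several ideas come from other equations. Flat blow-up profiles for the semilinear heat equation go back to Herrero--Vel\'azquez and to Bricmont--Kupiainen \cite{BK}. The closest precedents for lifting a singularity to higher dimensions are the anisotropic constructions of \cite{MRS,CMR,CGM}. Damping by high derivatives is used in \cite{MRRS}, and the topological choice of the data follows \cite{MZ}. Treating a perturbation which converges only weakly by a Lasota--Yorke inequality is in the spirit of \cite{KL}. For the localization of forward self-similar Navier--Stokes solutions, see \cite{JS}.

Section \ref{approx} builds an approximate solution on $M$. Section \ref{linear}, the core of the paper, proves an exponential dichotomy for the linearized equations. Theorem \ref{main} is proved in Section \ref{proof}. In Section \ref{flows} we return to the stochastic representation of \cite{FL}, and we comment on $\R^n$.

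\section{An approximate solution}\label{approx}

We translate time so that the singularity occurs at $t=0$, and write $\<y\>=(1+|y|^2)^{1/2}$. We begin with the profile itself.

\begin{lemma}\label{lem-U}
The pressure of $U$ can be taken to be $P=(-\Delta)^{-1}\div\,\div(U\otimes U)$. With $\lambda=\sqrt{-t}$, we have for all $j$ and $\gamma$
\begin{equation}\label{Ubound}
|\partial_t^j\partial_x^\gamma U|+\lambda\,|\partial_t^j\partial_x^\gamma P|\leq C_{j,\gamma}\,\lambda^{-1-2j-|\gamma|}\<x/\lambda\>^{-3/4}.
\end{equation}
There are $c,C>0$ such that for every $t<0$, $|U(\cdot,t)|\geq c/\lambda$ on a ball of radius $c\lambda$ contained in $\{|x|\leq C\lambda\}$.
\end{lemma}

\begin{proof}
The field $\partial_tU-\Delta U+\div(U\otimes U)+\nabla P$ is a gradient and has zero divergence. Averaged against a test function of time, it is therefore harmonic, and it is a sum of derivatives of $L^2$ and $L^4$ functions. Hence it vanishes, and $U$ is a mild solution.

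The bound in \eqref{DSS} is scale invariant, so it suffices to prove \eqref{Ubound} at $t=-1$. Near that time all space-time derivatives of $U$ are bounded, by the smoothing of bounded mild solutions \cite[Section 4]{KNSS}. Interpolating on small cubes between these bounds and $|U|\leq C\<x\>^{-1}$ gives \eqref{Ubound} for $U$. All derivatives of $U\otimes U$ are then $O(\<x\>^{-3/2})$. The singular integral defining $P$ loses at most a logarithm from this rate, which gives \eqref{Ubound} for $P$.

If $U$ vanished at one time, it would vanish at all later times by uniqueness, and then identically by \eqref{DSS}. Thus $\|U(t)\|_\infty$ has a positive minimum on $[-1,-\kappa^2]$. The last assertion follows from \eqref{DSS} and \eqref{Ubound}.
\end{proof}

Put $m=n-3$. Take $r\in(0,1)$ so small that the normal coordinates $\xi=(x,z)\in\R^3\times\R^m$ at $o$ are defined on the ball $B_{4r}$, with $\frac12\leq(g_{ij})\leq2$ there. Choose $\chi\in C_c^\infty(B_{2r};[0,1])$ equal to $1$ on $B_r$, and $\tilde\chi\in C_c^\infty(B_{4r})$ equal to $1$ on $B_{2r}$. Define
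\[
V(x,z,t)=\big(U(x,t-|z|^4),0\big),\qquad \tilde P(x,z,t)=P(x,t-|z|^4),\qquad A=\chi V.
\]
We regard $A$ as a vector field on $M$. By \eqref{DSS}, $\|A(t)\|_{L^2}^2\leq C\int_{B_{2r}}|x|^{-2}\,\d\xi\leq Cr^{n-2}$. We fix $r$ so that
\begin{equation}\label{energy}
\sup_{t<0}\|A(t)\|_{L^2}<\varepsilon/2.
\end{equation}

For $1\leq a\leq m$, let $D_a=\tilde\chi\,\partial_{z_a}$ act on tensor fields componentwise in the chart. For a word $\alpha=(a_1,\dots,a_j)$ we write $|\alpha|=j$ and $D^\alpha=D_{a_1}\cdots D_{a_j}$. If $n=3$, only the empty word occurs. Set
\[
q=100n,\quad \sigma=\frac{3+m/2}{q}\leq\frac1{100},\quad \lambda_k=\kappa^k,\quad \ell_k=\lambda_k^{1/2},\quad t_k=-\lambda_k^2 .
\]
For an integer $N\geq1$, to be fixed in Section \ref{linear}, we use the norms
\begin{equation}\label{norm}
\|f\|_k=\lambda_k^{1-\sigma}\sum_{|\alpha|\leq N}\ell_k^{|\alpha|}\,\|D^\alpha f\|_{L^q(M)}.
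\end{equation}
A field of size $\lambda_k^{-1}$, living at scale $\lambda_k$ in $x$ and $\ell_k$ in $z$, has norm of order one.

Let $\PP$ be the Leray--Hodge projection, which commutes with $\square$, and put
\[
H(\tau)=e^{-\tau\square}\PP,\qquad K(\tau)=e^{-\tau\square}\PP\,\div .
\]
We use the following standard facts on the classes $\Psi^{-s}=OPS^{-s}_{1,0}(M)$; see \cite[Chapters 7 and 13]{Taylor}.
\begin{itemize}
\item[\rm(a)] $\PP\in\Psi^0$, and for $s\geq0$ the family $\{\tau^{s/2}e^{-\tau\square}:0<\tau\leq1\}$ is bounded in $\Psi^{-s}$. Hence so are $\tau^{s/2}H(\tau)$ and $\tau^{(1+s)/2}K(\tau)$.
\item[\rm(b)] A bounded subset of $\Psi^{-s}$ maps $L^q$ to the Bessel potential space $H^{s,q}$ uniformly. It maps $L^{q/2}$ to $L^q$ if $s\geq n/q$, and $L^{q/2}$ to $L^\infty$ if $s>2n/q$. A bounded family of any order has uniformly bounded kernels away from the diagonal.
\end{itemize}
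By the Weitzenb\"ock formula we also have $\|e^{-\tau\square}\|_{L^q\to L^q}\leq e^{C\tau}$. The $D_a$ have scalar principal symbols, so commutation with them preserves bounded subsets of $\Psi^{-s}$. Thus, for $G$ in such a subset,
\begin{equation}\label{comm}
D^\alpha G=GD^\alpha+\sum_{|\beta|<|\alpha|}G_{\alpha\beta}D^\beta,
\end{equation}
with $G_{\alpha\beta}$ again in a bounded subset of $\Psi^{-s}$. In the norm \eqref{norm}, each term of the last sum carries a spare factor $\ell_k$. Together with Leibniz's rule, this gives, uniformly in $k\geq0$ and $0<\tau\leq1$,
\begin{equation}\label{ops}
\begin{gathered}
\|H(\tau)f\|_k\leq C\|f\|_k,\qquad \|K(\tau)F\|_k\leq C\tau^{-1/2}\|F\|_k,\\
\|K(\tau)(f\otimes f)\|_k\leq C\tau^{-1/2-1/200}\lambda_k^{-1}\|f\|_k^2 .
\end{gathered}
\end{equation}

The defects of $A$ are
\[
E=\partial_tA+\square A+\div(A\otimes A)+\nabla(\chi\tilde P)-RA,\qquad b=A-\PP A=\nabla\Delta^{-1}\div A.
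\]

\begin{lemma}\label{lem-err}
Let $\mu=(|z|^4-t)^{1/2}$. For $-1\leq t<0$ and every word $\alpha$,
\begin{equation}\label{Abound}
|D^\alpha A|\leq C_\alpha\,\mu^{-1-|\alpha|/2}\<x/\mu\>^{-3/4}.
\end{equation}
For each $J\geq1$ there is $C$ such that, for all $k\geq0$ and $t\in[t_k,t_{k+J}]$,
\begin{equation}\label{errs}
\begin{gathered}
\|A\otimes f\|_k\leq C\lambda_k^{-1}\|f\|_k,\qquad \|E\|_k\leq C\lambda_k^{-3/2},\\
\|b\|_k\leq C\lambda_k^{1/2},\qquad \|b\|_{L^\infty}\leq C\lambda_k^{-1/2}.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Since $|z|\leq\mu^{1/2}$, Lemma \ref{lem-U} and the chain rule show that a derivative of $V$ or $\tilde P$ costs a factor $\mu^{-1}$ in $x$, and only $\mu^{-1/2}$ in $z$. As $\mu$ is bounded above on the chart and $\mu\geq\sqrt{-t}$, we get \eqref{Abound} and the first bound in \eqref{errs}.

On the chart we have $|\xi|\leq C\omega$, where $\omega=\mu^{1/2}\<x/\mu\>^{1/2}$. Hence any smooth coefficient $h$ with $h(0)=0$ satisfies $|D^\alpha h|\leq C\omega\mu^{-|\alpha|/2}$. Subtract from $E$ the identity
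\[
\chi\big[\partial_tV-\Delta_xV+\div_x(V\otimes V)+\nabla_x\tilde P\big]=0 .
\]
Three kinds of terms remain:
\begin{itemize}
\item $\partial^2V$, $\partial(V\otimes V)$ and $\partial\tilde P$, multiplied by coefficients vanishing at $\xi=0$;
\item $V$, $\partial V$, $V\otimes V$ and $\tilde P$, multiplied by smooth coefficients;
\item $\chi\Delta_zV$ and $\chi\nabla_z\tilde P$.
\end{itemize}
Also $\div A=|g|^{-1/2}V^i\partial_i(|g|^{1/2}\chi)$, and the coefficient of $V^i$ vanishes at $0$. Therefore
\[
|D^\alpha E|\leq C\mu^{-5/2-|\alpha|/2}\<x/\mu\>^{-1/4},\qquad |D^\alpha\div A|\leq C\mu^{-1/2-|\alpha|/2}\<x/\mu\>^{-1/4}.
\]
For $a\geq1/2$, integrating first in $x$ and then in $z$ gives
\[
\big\|\mu^{-a}\<x/\mu\>^{-1/4}\big\|_{L^q(\R^n)}=C(-t)^{(\sigma-a)/2}.
\]
This proves the bound on $E$. The bounds on $b$ follow from (b) and \eqref{comm}, because $\nabla\Delta^{-1}\in\Psi^{-1}$.
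\end{proof}

\section{The linearized equations on compact Riemannian manifolds}\label{linear}

Let $S(t,t')$ be the propagator, on smooth divergence-free fields, of the linear equation
\begin{equation}\label{lin}
v(t)=e^{-(t-t')\square}v(t')-\int_{t'}^tK(t-\tau)\,(A\otimes v+v\otimes A)(\tau)\,\d\tau ,
\end{equation}
and let $S_k=S(t_{k+1},t_k)$. We shall use the singular Gronwall inequality \cite[Section 7.1]{Henry}: if $f,h\geq0$ are bounded on an interval $[s_0,s_1]$ and
\[
f(s)\leq a+c\int_{s_0}^s(s-s')^{-1/2}(f+h)(s')\,\d s',
\]
then
\begin{equation}\label{gron}
f(s)\leq C\Big(a+\int_{s_0}^s(s-s')^{-1/2}h(s')\,\d s'\Big),\qquad C=C(c,s_1-s_0).
\end{equation}
In the time variable $s=t/\lambda_k^2$, the estimates \eqref{ops}, \eqref{errs} and \eqref{gron} give
\begin{equation}\label{Sbound}
\|S(t,t_k)v\|_k\leq C_J\|v\|_k,\qquad t_k\leq t\leq t_{k+J}.
\end{equation}

We now fix $N$. Let
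\[
c_0=2\kappa^{-1}\sup_{0<\tau\leq1}\tau^{1/2}\|K(\tau)\|_{L^q\to L^q}\ \sup_{t<0}\sqrt{-t}\,\|A(t)\|_{L^\infty},
\]
and let $C_1$ be the constant in \eqref{gron} for $c=c_0$ on the interval $I=[-1,-\kappa^2]$. Neither number depends on $N$. We choose $N\geq1$ such that
\begin{equation}\label{N}
C_1\kappa^{N/2}\leq1 .
\end{equation}

\subsection{The limit problem}

Let $\mathbf Q=Q\oplus I_m$. In the variables $(y,Z)\in\R^3\times\R^m$, define the rescalings
\[
(\RR_kv)(y,Z)=\lambda_k\mathbf Q^{-k}v(\lambda_kQ^ky,\ell_kZ),\qquad (\mathcal DW)(y,Z)=\kappa\mathbf Q^{-1}W(\kappa Qy,\kappa^{1/2}Z).
\]
Then $\RR_{k+1}=\mathcal D\RR_k$, and $\RR_k[V(\lambda_k^2s)]=V(s)$ by \eqref{DSS}. The domains of the $\RR_kv$ exhaust $\R^n$.

For a vector field $W$ and a tensor field $F$ on $\R^n$, write $\div_yW=\sum_{j\leq3}\partial_{y_j}W^j$ and $(\div_yF)^i=\sum_{j\leq3}\partial_{y_j}F^{ij}$. Let $\X$ be the separable reflexive Banach space of fields $W:\R^n\to\R^n$ such that
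\[
\div_yW=0,\qquad \|W\|_\X=\sum_{|\alpha|\leq N}\|\partial_Z^\alpha W\|_{L^q(\R^n)}<\infty,
\]
where the sum is again over words.

Consider smooth divergence-free fields $v_k$ on $M$, along any sequence of indices $k\to\infty$. We write $v_k\wto W$ if $\|v_k\|_k$ is bounded and $\RR_kv_k\to W$ in the sense of distributions. Every bounded sequence has such a subsequence. Since $\lambda_k/\ell_k\to0$ and $g_{ij}(0)=\delta_{ij}$, the limit satisfies
\begin{equation}\label{lsc}
W\in\X,\qquad \|W\|_\X\leq\liminf\|v_k\|_k .
\end{equation}

Let $\bar\PP$ act as the Leray projection in $y$ on the first three components, and as the identity on the others. The limit of \eqref{lin} will be
\begin{equation}\label{limit}
W(s)=e^{(s+1)\Delta_y}W_0-\int_{-1}^se^{(s-s')\Delta_y}\bar\PP\,\div_y(V\otimes W+W\otimes V)(s')\,\d s',\quad s\in I .
\end{equation}
Here $Z$ is only a parameter. By Picard iteration and \eqref{gron}, the solution exists, is unique in $L^\infty(I;L^q)$, and satisfies $\|W(s)\|_\X\leq C\|W_0\|_\X$. We define a bounded operator on $\X$ by
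\[
\F W_0=\mathcal D\,W(-\kappa^2).
\]

Let $\TT$ be the space of fields $\phi=\div_y\Omega$, where $\Omega$ is a skew-symmetric $n\times n$ matrix with entries in $C_c^\infty(\R^n)$. For each $\phi\in\TT$ we fix such an $\Omega$. For large $k$ we define a field on $M$ by
\[
(L_k\phi)^i=|g|^{-1/2}\sum_{j\leq n}\partial_{\xi_j}\Omega_k^{ij},\qquad \Omega_k(\lambda_kQ^ky,\ell_kZ)=\mathbf Q^k\,\Omega(y,Z)\,\mathbf Q^{-k}.
\]

\begin{lemma}\label{lem-test}
The field $L_k\phi$ is smooth and divergence-free, $\RR_kL_k\phi\to\phi$ in $C_c^\infty(\R^n)$, and $\|L_k\phi\|_k\to\|\phi\|_\X$. The space $\TT$ is dense in $\X$. If $W\in L^q$ satisfies $\div_yW=0$ and annihilates $\TT$, then $W=0$.
\end{lemma}

\begin{proof}
The divergence of $L_k\phi$ vanishes by skew-symmetry. After rescaling, $|g|\to1$ and the $Z$-derivatives of $\Omega$ carry the factor $\lambda_k/\ell_k\to0$. This gives the two limits.

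Any $W\in\X$ is a limit of fields in $\X$ whose Fourier transform in $y$ is supported in a compact subset of $\R^3\setminus\{0\}$. Such a field equals $\div_y\Omega$ with $\Omega^{ij}=\Delta_y^{-1}(\partial_jW^i-\partial_iW^j)$, where $\partial_j$ means $\partial_{y_j}$ for $j\leq3$ and $0$ for $j>3$. Cutting off and mollifying $\Omega$ proves density. The same argument shows that $\TT$ is dense in $\bar\PP L^{q'}$, which gives the last assertion.
\end{proof}

\begin{lemma}\label{lem-weak}
Let $v_k\wto W_0$, and let $W$ solve \eqref{limit}. Then $S(\lambda_k^2s,t_k)v_k\wto W(s)$ for every $s\in I$. In particular $\RR_{k+1}S_kv_k\to\F W_0$ in the sense of distributions.
\end{lemma}

\begin{proof}
Write $v_k(t)=S(t,t_k)v_k$, which is bounded by \eqref{Sbound}. For $\phi\in\TT$, the field $L_k\phi$ is divergence-free, so
\[
\frac{\d}{\d t}\int_M\<v_k,L_k\phi\>=-\int_M\<v_k,\square L_k\phi\>+\int_M\<A\otimes v_k+v_k\otimes A,\nabla L_k\phi\>.
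\]
After rescaling, the pairings with $L_k\phi$ are uniformly Lipschitz in $s$. By Lemma \ref{lem-test} and a diagonal argument, a subsequence satisfies $v_k(\lambda_k^2s)\wto\tilde W(s)$ for all $s\in I$.

On compact sets of the variables $(y,Z)$, the operators $\lambda_k^2\square$ and $\lambda_k\nabla$ converge to $-\Delta_y$ and $\nabla_y$, and the rescaled $A$ equals $V$ for large $k$. Hence
\[
\frac{\d}{\d s}\int\tilde W\cdot\phi=\int\tilde W\cdot\Delta_y\phi+\int(V\otimes\tilde W+\tilde W\otimes V):\nabla_y\phi .
\]
The potential $e^{\tau\Delta_y}\Omega$ decays rapidly in $y$ and has compact support in $Z$. By approximation we may therefore use $e^{(s-s')\Delta_y}\phi$ as a test field. It follows that the two sides of \eqref{limit}, with $\tilde W$ in place of $W$, agree on $\TT$, and so they are equal by Lemma \ref{lem-test}. By uniqueness, $\tilde W=W$ and the whole sequence converges.
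\end{proof}

\subsection{Contraction up to finitely many directions}

The next estimate says that $S_k$ contracts whatever is invisible in the weak limit. Put $\theta=\kappa^{1-\sigma}<1$.

\begin{proposition}\label{prop-LY}
There is $C$ such that $v_k\wto W_0$ implies
\[
\limsup\|S_kv_k\|_{k+1}\leq\theta\limsup\|v_k\|_k+C\|W_0\|_\X .
\]
\end{proposition}

\begin{proof}
Write $\lambda=\lambda_k$, $\ell=\ell_k$ and $v_k(t)=S(t,t_k)v_k$. For $s\in I$, with all fields taken at time $\lambda^2s$, set
\begin{align*}
f_j(s)&=\lambda^{1-\sigma}\ell^j\sum_{|\alpha|=j}\|D^\alpha v_k\|_{L^q},\\
h_k(s)&=\lambda^{2-\sigma}\sum_{|\beta|\leq N,\ |\gamma|\leq N-1}\ell^{|\beta|+|\gamma|}\,\big\||D^\beta A|\,|D^\gamma v_k|\big\|_{L^q},
\end{align*}
and let $\mathcal H_k(s)=\int_{-1}^s(s-s')^{-1/2}h_k(s')\,\d s'$. All these functions are uniformly bounded, by \eqref{Abound} and \eqref{Sbound}.

Apply $D^\alpha$ to \eqref{lin}. By \eqref{comm}, the commutators contribute $O(\ell)$. The heat semigroup has norm at most $1+O(\lambda^2)$ on $L^q$ over this time interval. In Leibniz's rule, $h_k$ controls all terms except those in which $N$ derivatives fall on $v_k$. Thus, uniformly in $s$,
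\begin{align*}
f_j(s)&\leq f_j(-1)+C\mathcal H_k(s)+o(1)\qquad(j<N),\\
f_N(s)&\leq f_N(-1)+c_0\int_{-1}^s(s-s')^{-1/2}f_N(s')\,\d s'+C\mathcal H_k(s)+o(1).
\end{align*}
By \eqref{gron}, $f_N(-\kappa^2)\leq C_1f_N(-1)+C\mathcal H_k(-\kappa^2)+o(1)$. Now
\[
\|S_kv_k\|_{k+1}=\theta\sum_{j\leq N}\kappa^{j/2}f_j(-\kappa^2),
\]
so the choice \eqref{N} yields
\[
\|S_kv_k\|_{k+1}\leq\theta\|v_k\|_k+C\mathcal H_k(-\kappa^2)+o(1).
\]
By the reverse Fatou lemma, it remains to prove that $\limsup h_k(s)\leq C\|W_0\|_\X$ for each $s>-1$.

Fix such an $s$ and a word $\gamma$ with $|\gamma|\leq N-1$. Apply (a), (b) and \eqref{comm} to \eqref{lin}, with a gain of half a derivative. The time singularities are $\tau^{-1/4}$ in the first term and $\tau^{-3/4}$ in the integral, and we obtain
\[
\lambda^{1-\sigma}\ell^{|\gamma|}\,\|D^\gamma v_k(\lambda^2s)\|_{H^{1/2,q}}\leq C_s\lambda^{-1/2}.
\]
Let $W_k=\RR_kv_k(\lambda^2s)$. The last bound shows that a translation by $\eta$ in $y$ changes $\partial_Z^\gamma W_k$ by $O(|\eta|^{1/2})$ in $L^q_{\rm loc}$. A translation by $\eta$ in $Z$ changes it by $O(|\eta|)$, because one more $Z$-derivative is bounded. By the Fr\'echet--Kolmogorov theorem and Lemma \ref{lem-weak}, $\partial_Z^\gamma W_k\to\partial_Z^\gamma W(s)$ strongly in $L^q_{\rm loc}$.

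Finally, \eqref{Abound} shows that $\lambda\ell^{|\beta|}|D^\beta A|$ is bounded by $C\bar\mu^{-1}\<y/\bar\mu\>^{-3/4}$, where $\bar\mu=(|Z|^4-s)^{1/2}$. This function is bounded, independent of $k$, and tends to zero as $|(y,Z)|\to\infty$. Hence the complement of a large ball contributes arbitrarily little to $h_k(s)$. We conclude that $\limsup h_k(s)\leq C\|W(s)\|_\X\leq C\|W_0\|_\X$.
\end{proof}

\begin{proposition}\label{prop-ess}
The spectrum of $\F$ in $\{|\zeta|>\theta\}$ consists of isolated eigenvalues of finite algebraic multiplicity.
\end{proposition}

\begin{proof}
We claim that if $W_j\to0$ weakly in $\X$, then
\begin{equation}\label{null}
\limsup\|\F W_j\|_\X\leq\theta\limsup\|W_j\|_\X .
\end{equation}
By density we may suppose that $W_j\in\TT$. By Lemmas \ref{lem-test} and \ref{lem-weak} and by \eqref{lsc}, we can choose $k=k_j\to\infty$ so large that $v_k=L_kW_j$ satisfies
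\[
\|\RR_kv_k-W_j\|_{L^q}\leq\tfrac1j,\qquad \|v_k\|_k\leq\|W_j\|_\X+\tfrac1j,\qquad \|S_kv_k\|_{k+1}\geq\|\F W_j\|_\X-\tfrac1j .
\]
Then $v_k\wto0$, and Proposition \ref{prop-LY} gives \eqref{null}.

Iterating, \eqref{null} holds for $\F^i$ with $\theta^i$ in place of $\theta$. Every sequence in the unit ball of $\X$ has a subsequence converging weakly to some $W$, and along it $\limsup\|\F^i(W_j-W)\|_\X\leq2\theta^i$. Hence the image of the unit ball under $\F^i$ contains no infinite $5\theta^i$-separated set, and its measure of noncompactness is $O(\theta^i)$. By Nussbaum's formula \cite{Nussbaum}, the radius of the essential spectrum is the limit of the $i$-th roots of these measures. It is therefore at most $\theta$.
\end{proof}

Choose $\delta\in(\frac15,\frac14)$ such that the circle of radius $\rho=\kappa^\delta>\theta$ misses the spectrum of $\F$. Let $\Pi$ be the spectral projection associated with the exterior of this circle. It is real, and its range $\X_u$ has finite dimension. We write $|\cdot|$ for the norm of $\X_u$. There are $\theta<\rho_1<\rho<\rho_2$ such that
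\begin{equation}\label{split}
\|\F^j(I-\Pi)\|\leq C\rho_1^j,\qquad \|(\F|_{\X_u})^{-j}\|\leq C\rho_2^{-j}.
\end{equation}

By the Hahn--Banach theorem, each coordinate of $\Pi W$ has the form $\sum_{|\alpha|\leq N}\int G_\alpha\cdot\partial_Z^\alpha W$ with $G_\alpha\in L^{q'}$. Define $\Pi_kv\in\X_u$ by the same formulas, with $W$ replaced by $\RR_kv$ and the integrals restricted to the rescaled image of $B_r$. Then
\begin{equation}\label{Pik}
|\Pi_kv|\leq C\|v\|_k,\qquad\text{and}\qquad v_k\wto W\ \Longrightarrow\ \Pi_kv_k\to\Pi W .
\end{equation}

\begin{proposition}[Dichotomy]\label{prop-dich}
There are an integer $J$, a constant $C_2$ and numbers $\eta_k\to0$ with the following properties. The matrix $B=\rho^{-J}\F^J|_{\X_u}$ satisfies $\|B^{-1}\|\leq\frac13$. For large $k$ and every smooth divergence-free $v$, the field $v^+=\rho^{-J}S(t_{k+J},t_k)v$ satisfies
\begin{equation}\label{dich}
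\|v^+\|_{k+J}\leq\tfrac12\|v\|_k+C_2|\Pi_kv|,\qquad |\Pi_{k+J}v^+-B\,\Pi_kv|\leq\eta_k\|v\|_k .
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $\|v_k\|_k=1$ and $v_k\wto W$, so that $\|W\|_\X\leq1$. Apply Lemma \ref{lem-weak} and Proposition \ref{prop-LY} $J$ times, and then \eqref{split}. This gives
\[
\limsup\|S(t_{k+J},t_k)v_k\|_{k+J}\leq\theta^J+C\sum_{j<J}\theta^{J-1-j}\|\F^jW\|_\X\leq C'\rho_1^J+C_J'|\Pi W|,
\]
where $C'$ does not depend on $J$. Fix $J$ such that $C'\rho_1^J\leq\rho^J/4$ and $\|B^{-1}\|\leq\frac13$, and put $C_2=\rho^{-J}C_J'$. By \eqref{Pik},
\[
\limsup\big(\|v_k^+\|_{k+J}-C_2|\Pi_kv_k|\big)\leq\tfrac14,
\]
and
\[
\Pi_{k+J}v_k^+-B\,\Pi_kv_k\longrightarrow\rho^{-J}\Pi\F^JW-B\,\Pi W=0 .
\]
Every sequence with $\|v_k\|_k=1$ has a subsequence to which this applies. So \eqref{dich} follows by contradiction.
\end{proof}

\section{Proof of the main theorem}\label{proof}

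Write a solution of \eqref{NS} as $u=\PP A+v$, and let $\tilde v=v-b=u-A$. Since $\PP$ commutes with $\partial_t$ and $\square$, the equations are equivalent to
\begin{equation}\label{nonlin}
\begin{split}
v(t)=e^{-(t-t')\square}v(t')&-\int_{t'}^tK(t-\tau)\,(A\otimes\tilde v+\tilde v\otimes A+\tilde v\otimes\tilde v)\,\d\tau\\
&+\int_{t'}^tH(t-\tau)\,(R\tilde v-E)\,\d\tau .
\end{split}
\end{equation}
As $q>n$, a smooth solution continues as long as its $L^q$ norm stays bounded. On compact subintervals of its life span it depends continuously on the data.

\begin{lemma}\label{lem-step}
Fix $\Lambda>0$. For $k$ large enough, if $v(t_k)$ is smooth and divergence-free with $\|v(t_k)\|_k\leq\Lambda\rho^k$, then the solution is smooth on $[t_k,t_{k+J}]$, and on this interval
\[
\|v(t)-S(t,t_k)v(t_k)\|_k\leq\lambda_k^{1/3}.
\]
\end{lemma}

\begin{proof}
Let $\lambda=\lambda_k$, so that $\rho^k=\lambda^\delta$, and let $d(t)=v(t)-S(t,t_k)v(t_k)$. As long as $\|d\|_k\leq\lambda^{1/3}$, we have $\|\tilde v\|_k\leq C\lambda^\delta$ by \eqref{Sbound} and \eqref{errs}.

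Subtract \eqref{lin} from \eqref{nonlin} and use \eqref{ops} and \eqref{errs} on a time interval of length at most $\lambda^2$. The terms containing $A\otimes b$ or $E$ contribute $O(\lambda^{1/2})$. The quadratic term contributes $O(\lambda^{2\delta-1/100})$, and $R\tilde v$ contributes $O(\lambda^2)$. Since $2\delta-\frac1{100}>0.39$,
\[
\|d(t)\|_k\leq C\lambda^{0.39}+C\lambda^{-1}\int_{t_k}^t(t-\tau)^{-1/2}\|d(\tau)\|_k\,\d\tau .
\]
By \eqref{gron}, $\|d(t)\|_k\leq C\lambda^{0.39}\leq\frac12\lambda^{1/3}$ for large $k$. A continuity argument finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: a finite-dimensional family of data.} Since $\TT$ is dense in $\X$ and $\X_u$ has finite dimension, $\Pi\TT=\X_u$. Choose $\phi_i\in\TT$ such that the $\Pi\phi_i$ form a basis of $\X_u$. For $a=\sum_ia_i\Pi\phi_i$ in the closed unit ball of $\X_u$ and a large integer $k_0$, take
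\[
v(t_{k_0})=w+\rho^{k_0}\sum_ia_iL_{k_0}\phi_i .
\]
Put $k_j=k_0+jJ$. As long as the solution exists, define
\[
Y_j=\rho^{-k_j}\Pi_{k_j}v(t_{k_j}),\qquad M_j=\rho^{-k_j}\|v(t_{k_j})\|_{k_j}.
\]
We have $\|w\|_k=O(\lambda_k^{1-\sigma})=o(\rho^k)$. By Lemma \ref{lem-test} and \eqref{Pik}, for large $k_0$ and uniformly in $a$,
\[
|Y_0-a|\leq\tfrac12,\qquad M_0\leq C_3,
\]
with $C_3$ independent of $k_0$.

Let $\Lambda=\max(C_3,4C_2+2)$. Since $\lambda_k^{1/3}=o(\rho^k)$, Lemma \ref{lem-step} and Proposition \ref{prop-dich} allow us to fix $k_0$ so large that the following holds for every $j$. If $M_j\leq\Lambda$, then the solution reaches $t_{k_{j+1}}$, and
\[
M_{j+1}\leq\tfrac12M_j+C_2|Y_j|+1,\qquad e_j:=Y_{j+1}-BY_j\ \text{ satisfies }\ |e_j|\leq1 .
\]
By induction, if $|Y_i|<2$ for all $i\leq j$, then $M_i\leq\Lambda$ for all $i\leq j+1$.

We also take $k_0$ so large that $T:=\lambda_{k_0}^2<\varepsilon$ and $\|v(t_{k_0})-w\|_{L^2}<\varepsilon/2$. The latter is possible because $\|L_k\phi\|_{L^2}=O(\lambda_k^{1/2})$. By \eqref{energy}, the datum $u_0=\PP A(t_{k_0})+v(t_{k_0})$ then satisfies $\|u_0-w\|_{L^2}<\varepsilon$.

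\medskip
\emph{Step 2: choice of $a$.} Let $\psi:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Set
\[
\tilde e_j(a)=e_j(a)\prod_{i\leq j}\psi(|Y_i(a)|)
\]
if $|Y_i(a)|<2$ for all $i\leq j$, and $\tilde e_j(a)=0$ otherwise. Each $\tilde e_j$ is continuous on the unit ball and bounded by $1$. As $\sum_{j\geq0}\|B^{-j-1}\|\leq\frac12$, the map
\[
a\longmapsto a-Y_0(a)-\sum_{j\geq0}B^{-j-1}\tilde e_j(a)
\]
is continuous and sends the closed unit ball into itself. By Brouwer's theorem it has a fixed point. For this $a$ we claim that
\[
Y_j=-\sum_{i\geq j}B^{j-i-1}\tilde e_i\qquad\text{for all }j\geq0 .
\]
For $j=0$ this is the fixed point equation. If it holds up to $j$, then $|Y_i|\leq\frac12$ for $i\leq j$. So the solution reaches $t_{k_{j+1}}$, we have $\tilde e_j=e_j$, and the formula for $Y_{j+1}=BY_j+e_j$ follows.

Thus the solution is smooth on $[-T,0)$ and $M_j\leq\Lambda$ for all $j$. With $\lambda=\sqrt{-t}$, Lemma \ref{lem-step}, \eqref{Sbound} and \eqref{errs} give
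\begin{equation}\label{Lq}
\|v(t)\|_{L^q}+\|\tilde v(t)\|_{L^q}\leq C\lambda^{-1+\delta},\qquad \|E(t)\|_{L^q}\leq C\lambda^{-5/2}.
\end{equation}

\medskip
\emph{Step 3: asymptotics.} For $t$ near $0$, use \eqref{nonlin} with $t'=2t$. By (a) and (b) with $s=3/100$, the operators $e^{-\tau\square}$ and $H(\tau)$ map $L^{q/2}$, and hence $L^q$, to $L^\infty$ with norm $O(\tau^{-3/200})$. The operator $K(\tau)$ does so with norm $O(\tau^{-1/2-3/200})$. By \eqref{Lq} and $\|A\|_{L^\infty}\leq C/\lambda$,
\[
\|v(t)\|_{L^\infty}\leq C\lambda^{-3/100}\big(\lambda^{-1+\delta}+\lambda^{-1+2\delta}+\lambda^{-1/2}\big)\leq C\lambda^{-5/6}.
\]
Together with the $L^\infty$ bound on $b$, this gives $\|u(t)-A(t)\|_{L^\infty}\leq C\lambda^{-5/6}$, which is (iii). Assertion (i) follows near the singular time from (iii), \eqref{DSS} and Lemma \ref{lem-U}. At earlier times it follows by continuity, since $u(t)$ cannot vanish identically.

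\medskip
\emph{Step 4: the singularity is isolated.} By \eqref{DSS}, $|A|\leq C/(|x|+|z|^2)$. Hence
\begin{equation}\label{loc}
|u|\leq C\lambda^{-\beta}\quad\text{locally uniformly on }M\setminus\{o\}
\end{equation}
with $\beta=5/6$. The energy inequality bounds $\|u(t)\|_{L^2}$ on $[-T,0)$. Consider the Duhamel formula
\[
u(t)=e^{-(t+T)\square}u_0-\int_{-T}^t\big[K(t-\tau)(u\otimes u)-H(t-\tau)Ru\big]\,\d\tau
\]
on a compact subset of $M\setminus\{o\}$. Split $u\otimes u$ and $Ru$ by a cut-off which equals $1$ near this set and vanishes near $o$. The distant parts give a bounded contribution, by the off-diagonal kernel bound in (b) and the energy bound. The near part of $Ru$ also gives a bounded contribution. The near part of $u\otimes u$ contributes at most
\[
C\int_{-T}^t(t-\tau)^{-1/2-3/200}|\tau|^{-\beta}\,\d\tau\leq C\big(1+\lambda^{0.97-2\beta}\big)
\]
for $\beta<1$, $2\beta\neq0.97$. So \eqref{loc} improves from $\beta=5/6$ to $0.7$, then to $0.43$, and then to $0$. This proves (ii). Translating time by $T$ completes the proof.
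\end{proof}

\section{Stochastic flows and the Euclidean case}\label{flows}

Let $R=0$, and suppose that $M$ carries divergence-free vector fields $\{\Xi_i\}$ satisfying conditions (a)--(d) of \cite[Section 3]{FL}. The examples in that paper are tori, spheres, and compact symmetric spaces with the metric induced by a negative definite Killing form. Let $X_t$ be the volume-preserving flow of
\[
\d X_t=\sqrt2\,\sum_i\Xi_i(X_t)\circ\d W_t^i+u_t(X_t)\,\d t .
\]
By \cite[Theorem 3.9]{FL}, a smooth solution of \eqref{NS} satisfies
\begin{equation}\label{CI}
u_t=\E\Big[\PP\big((X_t^{-1})^*u_0^\flat\big)^\sharp\Big].
\end{equation}
Our solutions show that this stochastic system has a finite life span, and they give a rate at which its flow degenerates.

\begin{corollary}
Suppose that a profile exists, and let $u$ be a solution given by Theorem \ref{main} on such a manifold, with $n\geq3$. For every finite $a>(n+3)/2$ there is $c>0$ such that, for $t$ close to $T$,
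\[
\E\,\|dX_t^{-1}\|_{L^a(M)}\geq c\,(T-t)^{-\frac12+\frac{n+3}{4a}} .
\]
In particular the left side tends to infinity as $t\uparrow T$.
\end{corollary}

\begin{proof}
Let $\lambda=\sqrt{T-t}$. Apply Lemma \ref{lem-U} on each slice with $|z|\leq\lambda^{1/2}$, and use assertion (iii). We find that $|u_t|\geq c/\lambda$ on a set of volume at least $c\lambda^{3+m/2}=c\lambda^{(n+3)/2}$. On the other hand, \eqref{CI} and the boundedness of $\PP$ on $L^a$ give $\|u_t\|_{L^a}\leq C\|u_0\|_{L^\infty}\,\E\|dX_t^{-1}\|_{L^a}$.
\end{proof}

\begin{remark}{\rm
The proof of Theorem \ref{main} also applies to $M=\R^n$, $n\geq3$, with $R=0$ and with $w,u_0\in\bigcap_sH^s(\R^n)$. One takes $D_a=\partial_{z_a}$, so that there are no commutators, and replaces (a) and (b) by the classical bounds on the heat and Oseen kernels. The bounds on $b$ hold because $\div A$ is supported in a fixed ball. Thus a profile gives finite-energy blow-up at an isolated point in every $\R^n$. This does not follow by adding dummy variables to a three-dimensional solution, since that produces infinite energy.
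}\end{remark}

\begin{thebibliography}{99}

\bibitem{AlB} Albritton, D.; Barker, T., On local Type I singularities of the Navier--Stokes equations and Liouville theorems. \emph{J. Math. Fluid Mech.} 21 (2019).

\bibitem{AB} Alp\"oge, L.; Buckmaster, T., announcement of unforced Type I blow-up for the Navier--Stokes equations, version of 20 November 2026, as reported in \cite[Section 1.3]{LR1} and \cite[Section 1.4]{LR2}.

\bibitem{BK} Bricmont, J.; Kupiainen, A., Universality in blow-up for nonlinear heat equations. \emph{Nonlinearity} 7 (1994), 539--575.

\bibitem{CW} Chae, D.; Wolf, J., Removing discretely self-similar singularities for the 3D Navier--Stokes equations. \emph{Comm. Partial Differential Equations} 42 (2017), 1359--1374.

\bibitem{CCD} Chan, C. H.; Czubak, M.; Disconzi, M., The formulation of the Navier--Stokes equations on Riemannian manifolds. \emph{J. Geom. Phys.} 121 (2017), 335--346.

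\bibitem{CGM} Collot, C.; Ghoul, T.-E.; Masmoudi, N., Singularity formation for Burgers' equation with transverse viscosity. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 55 (2022).

\bibitem{CMR} Collot, C.; Merle, F.; Rapha\"el, P., Strongly anisotropic type II blow up at an isolated point. \emph{J. Amer. Math. Soc.} 33 (2020), 527--607.

\bibitem{CI} Constantin, P.; Iyer, G., A stochastic Lagrangian representation of the three-dimensional incompressible Navier--Stokes equations. \emph{Comm. Pure Appl. Math.} 61 (2008), 330--345.

\bibitem{EM} Ebin, D. G.; Marsden, J., Groups of diffeomorphisms and the motion of an incompressible fluid. \emph{Ann. of Math.} 92 (1970), 102--163.

\bibitem{FL} Fang, S.; Luo, D., Constantin and Iyer's representation formula for the Navier--Stokes equations on manifolds. \emph{Potential Anal.} 48 (2018), 181--206; arXiv:1508.06387.

\bibitem{Henry} Henry, D., Geometric theory of semilinear parabolic equations. \emph{Lecture Notes in Math.} 840, Springer, 1981.

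\bibitem{JS} Jia, H.; \v Sver\'ak, V., Are the incompressible 3d Navier--Stokes equations locally ill-posed in the natural energy space? \emph{J. Funct. Anal.} 268 (2015), 3734--3766.

\bibitem{KL} Keller, G.; Liverani, C., Stability of the spectrum for transfer operators. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} 28 (1999), 141--152.

\bibitem{KNSS} Koch, G.; Nadirashvili, N.; Seregin, G.; \v Sver\'ak, V., Liouville theorems for the Navier--Stokes equations and applications. \emph{Acta Math.} 203 (2009), 83--105.

\bibitem{LR1} Lei, Z.; Ren, X., A simplified proof of finite-time blowup of Navier--Stokes with smooth forcing, arXiv:2611.41379.

\bibitem{LR2} Lei, Z.; Ren, X., Finite-time blowup of Navier--Stokes with Gevrey forcing, arXiv:2612.23519.

\bibitem{Leray} Leray, J., Sur le mouvement d'un liquide visqueux emplissant l'espace. \emph{Acta Math.} 63 (1934), 193--248.

\bibitem{MRRS} Merle, F.; Rapha\"el, P.; Rodnianski, I.; Szeftel, J., On the implosion of a compressible fluid II: singularity formation. \emph{Ann. of Math.} 196 (2022), 779--889.

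\bibitem{MRS} Merle, F.; Rapha\"el, P.; Szeftel, J., On strongly anisotropic type I blowup. \emph{Int. Math. Res. Not.} (2020), 541--606.

\bibitem{MZ} Merle, F.; Zaag, H., Stability of the blow-up profile for equations of the type $u_t=\Delta u+|u|^{p-1}u$. \emph{Duke Math. J.} 86 (1997), 143--195.

\bibitem{NRS} Ne\v cas, J.; R\r{u}\v zi\v cka, M.; \v Sver\'ak, V., On Leray's self-similar solutions of the Navier--Stokes equations. \emph{Acta Math.} 176 (1996), 283--294.

\bibitem{Nussbaum} Nussbaum, R. D., The radius of the essential spectrum. \emph{Duke Math. J.} 37 (1970), 473--478.

\bibitem{Taylor} Taylor, M. E., Partial differential equations II and III. \emph{Applied Mathematical Sciences} 116 and 117, Springer, 2011.

\bibitem{Tsai} Tsai, T.-P., On Leray's self-similar solutions of the Navier--Stokes equations satisfying local energy estimates. \emph{Arch. Rational Mech. Anal.} 143 (1998), 29--51.

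\end{thebibliography}
\end{document}
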